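\documentclass[10pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Direct reconstruction at a fixed energy]{A direct reconstruction of
lattice potentials from the S-matrix of a fixed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isozaki and Morioka proved that a finitely supported potential on ${\bf Z}^d$,
$d \geq 2$, can be recovered from the scattering matrix at one energy. We give
a short proof by polynomial division and linear algebra, in which no boundary
value problem appears. It applies to every non-threshold energy in the band and
needs no a priori bound for the support.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%% Section 1 %%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{Inverse scattering on the lattice}
Let $d \geq 2$, and denote by $e_1, \cdots, e_d$ the coordinate unit vectors of
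${\bf Z}^d$. In $\ell^2({\bf Z}^d)$ we consider $H = H_0 + V$, where
$$
(H_0 f)(n) = \frac{d}{2} f(n)
 - \frac{1}{4}\sum_{j=1}^d \big( f(n+e_j) + f(n-e_j) \big)
$$
and $V$ is the multiplication by a function with the following property.

\medskip
\noindent
{\bf (A)} \ {\it $V$ takes real values, and its support is a finite set.}

\medskip
Fourier series turn $H_0$ into the multiplication by
$$
h(x) = \frac{1}{2}\Big( d - \sum_{j=1}^d \cos x_j \Big), \qquad
x \in {\bf T}^d = {\bf R}^d/(2\pi{\bf Z})^d .
$$
The critical values of $h$ are integers. For
$\lambda \in (0,d)\setminus{\bf Z}$, the Fermi surface
$M_{\lambda} = \{x \in {\bf T}^d \, ; \, h(x) = \lambda\}$ is therefore a smooth
compact hypersurface. The space $L^2(M_{\lambda})$ is formed with the measure
$d\mu = dM_{\lambda}/|\nabla h|$, where $dM_{\lambda}$ is the surface element.
As $V$ has finite rank, the strong limits
$W^{(\pm)} = \lim_{t\to\pm\infty} e^{itH}e^{-itH_0}$ exist, and
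$(W^{(+)})^{\ast}W^{(-)}$ is a unitary operator commuting with $H_0$. Its fiber
$\mathcal S(\lambda)$, acting in $L^2(M_{\lambda})$, is the {\it S-matrix}. Its
explicit form is recalled in (\ref{Smatrix}).

The inverse problem at a fixed energy asks whether a single
$\mathcal S(\lambda)$ determines $V$. For compactly supported potentials in
${\bf R}^d$ the answer is affirmative, by \cite{SyUh}, \cite{Na}, \cite{No} when
$d \geq 3$ and by \cite{Buk} when $d = 2$. The usual argument passes from the
S-matrix to the Dirichlet-to-Neumann (D-N) map of a bounded domain. On
${\bf Z}^d$, Isozaki and Korotyaev \cite{IsKo} recovered $V$ from the S-matrices
of all energies (see also \cite{Es}). Isozaki and Morioka \cite{IsMo15} then
carried the D-N map method over to the lattice. They showed that one energy is
enough if it lies in
$$
I_2 = (0,1)\cup(1,2), \qquad
I_d = (0,1/2)\cup(d-1/2,d) \quad (d \geq 3).
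$$

\subsection{Main result}
We give an elementary proof of the following statement. It contains
\cite[Theorem 1.1]{IsMo15}, since $I_d \subset (0,d)\setminus{\bf Z}$.

\begin{theorem}\label{Main}
Assume {\rm (A)}, and let $\lambda$ be any point of $(0,d)\setminus{\bf Z}$.
Then $\mathcal S(\lambda)$ determines $V$ uniquely. More precisely, a cube
containing ${\rm supp}\, V$ can be read off from $\mathcal S(\lambda)$, and $V$
is then obtained by solving finitely many finite systems of linear equations.
\end{theorem}

\subsection{Outline of the proof}
We describe a wave $v$ by its incident part and by a finitely supported source
$f$ which emits its scattered part. It solves the Schr\"odinger equation exactly
when $f = Vv$. The S-matrix tests this relation only up to an error
$(H-\lambda)w$ with $w$ finitely supported (Lemma \ref{Key}). However, a
non-zero error of this form is never concentrated on one diagonal plane
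$n_1 + n_2 = p$ (Lemma \ref{Thin}). So if we arrange that $f = Vv$ off this
plane, the test yields $f = Vv$ on the plane as well. Below the plane we arrange
it by requiring $v = f = 0$, and above the plane $V$ is known by induction.

In \S 2 we determine the sources whose Fourier transform vanishes on
$M_{\lambda}$. Two facts on diagonal planes are proved in \S 3, and the test
just described in \S 4. The potential is computed in \S 5. We quote only two
formulas of the forward theory, both of which the earlier proofs use too: the
Sokhotski-Plemelj formula (\ref{Plemelj}) and the stationary representation
(\ref{Smatrix}) of the S-matrix.

\subsection{Remarks on earlier work}
The proof in \cite{IsMo15} expands the resolvent at infinity by the stationary
phase method, which needs the convexity of $M_{\lambda}$ and is the origin of
$I_d$. It goes on through a radiation condition, the Rellich type theorem of
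\cite{IsMo14}, the limiting absorption principle in an exterior domain, layer
potentials, and the inversion of the D-N map. Ando, Isozaki and Morioka
\cite{AIM} removed the convexity assumption, for a large class of lattices, by
expanding singularities on the torus instead. They retain the Rellich type
theorem, the exterior problem and the D-N map. Thus the new point of this paper
is the proof rather than the range of energies. None of the tools just listed is
used here, and in particular no Dirichlet eigenvalue has to be avoided.

Several of our ingredients are known. Lemma \ref{Division} is the algebraic part
of the Rellich type theorems of Shaban-Vainberg \cite{ShVa} and of
\cite{IsMo14}, where it comes from the complex Fermi variety and the
Nullstellensatz; see also Bellissard and Schulz-Baldes \cite{BeSc}, and
Novikov-Sharma \cite{NoSh} for the easy implication. We prove it by division
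with remainder. Lemma \ref{Runge} is the lattice form of the density of Herglotz
waves \cite{CoKr}. Lemmas \ref{Thin} and \ref{LS} adapt the customary arguments
against finitely supported eigenfunctions and embedded eigenvalues. The source
$f = Vv$ is treated as an independent unknown in the contrast source method
\cite{BeKl}.

Solutions which vanish on one side of a diagonal and alternate in sign along it,
and the recovery of one diagonal after another, go back to Curtis-Morrow
\cite{CuMo} and Oberlin \cite{Ob}. They are applied to the D-N map in
\cite[\S 8]{IsMo15}; see \cite{HoMa} and \cite{DeJi} for later work on boundary
data. In \cite{AIM}, solutions vanishing in a half space serve to locate
defects, and Lemma \ref{Support} is in the same spirit. What we add is the
combination of Lemmas \ref{Thin} and \ref{Key}, which lets the diagonal
procedure work on the S-matrix itself (Theorem \ref{Layer}).

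\subsection{Notation}
From now on $\lambda \in (0,d)\setminus{\bf Z}$ is fixed. The space of finitely
supported functions ${\bf Z}^d \to {\bf C}$ is denoted by $\mathcal D$, and
$\delta_n \in \mathcal D$ is the characteristic function of $\{n\}$. For a
finite set $B \subset {\bf Z}^d$, we write $\chi_B$ for its characteristic
function and $\ell^2(B) \subset \mathcal D$ for the functions vanishing outside
$B$. We put $(f,g) = \sum_n f(n)\overline{g(n)}$ whenever $f$ or $g$ is in
$\mathcal D$. The difference operators $H_0$ and $H$ are applied to functions of
arbitrary growth, and are symmetric for this pairing. Finally,
$$
s(n) = n_1 + n_2, \qquad
\Pi(p) = \{n \in {\bf Z}^d \, ; \, s(n) = p\} \quad (p \in {\bf Z}).
$$

%%%%%%%%%%%%%%%%%%%% Section 2 %%%%%%%%%%%%%%%%%%%%

\section{Fourier transform on the Fermi surface}

\subsection{Free resolvent}
For $f \in \mathcal D$ and $\phi \in L^2(M_{\lambda})$, let
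\begin{gather*}
(\mathcal U f)(x) = (2\pi)^{-d/2}\sum_{n} f(n)e^{-in\cdot x}, \qquad
\mathcal F f = (\mathcal U f)\big|_{M_{\lambda}}, \\
(\mathcal F^{\ast}\phi)(n)
 = (2\pi)^{-d/2}\int_{M_{\lambda}} e^{in\cdot x}\phi(x)\, d\mu .
\end{gather*}
Then $(\mathcal F^{\ast}\phi, f) = (\phi, \mathcal F f)_{L^2(M_{\lambda})}$. Put
$R_0(z) = (H_0 - z)^{-1}$. Since $\nabla h \neq 0$ on $M_{\lambda}$, the
Sokhotski-Plemelj formula in the variable $t = h(x)$ gives, for
$f, g \in \mathcal D$,
\begin{equation}\label{Plemelj}
\lim_{\epsilon\downarrow 0}\big( R_0(\lambda + i\epsilon)f, g \big)
 = i\pi (\mathcal F f, \mathcal F g)_{L^2(M_{\lambda})}
 + {\rm p.v.}\int_{{\bf T}^d}
 \frac{\mathcal U f\, \overline{\mathcal U g}}{h - \lambda}\, dx
\end{equation}
(see \cite[\S 3.1]{IsKo}). Taking $g = \delta_n$, we see that
$Gf = \lim_{\epsilon\downarrow 0} R_0(\lambda + i\epsilon)f$ exists pointwise.
For $f \in \mathcal D$ we have
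\begin{equation}\label{Green}
(H_0 - \lambda)Gf = G(H_0 - \lambda)f = f, \qquad
{\rm Im}\,(Gf, f) = \pi\|\mathcal F f\|^2 .
\end{equation}
The first two identities are the limits of
$(H_0 - z)R_0(z)f = R_0(z)(H_0 - z)f = f$, and the last is (\ref{Plemelj}) with
$g = f$.

\subsection{Division by the symbol}

\begin{lemma}\label{Division}
Let $f \in \mathcal D$. Then $\mathcal F f = 0$ if and only if
$f \in (H_0 - \lambda)\mathcal D$.
\end{lemma}

Proof. For $w \in \mathcal D$, the function
$\mathcal U(H_0 - \lambda)w = (h - \lambda)\,\mathcal U w$ vanishes on
$M_{\lambda}$. This proves the ``if'' part.

The formula for $(H_0 - \lambda)\delta_n$ shows that, modulo
$(H_0 - \lambda)\mathcal D$, the function $\delta_{n \pm e_1}$ is a linear
combination of functions $\delta_m$ with $m_1 \in \{n_1, n_1 \mp 1\}$. By
repeating this reduction, we can write
$$
f = (H_0 - \lambda)w + r, \qquad w, r \in \mathcal D, \qquad
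{\rm supp}\, r \subset \{n \, ; \, n_1 = 0 \ {\rm or} \ 1\}.
$$
Thus $(\mathcal U r)(x) = a(x') + b(x')e^{-ix_1}$, where $a$ and $b$ are
trigonometric polynomials in $x' = (x_2, \cdots, x_d)$. If $\mathcal F f = 0$,
this continuous function vanishes on $M_{\lambda}$.

Now $M_{\lambda}$ is given by $\cos x_1 = c(x')$, where
$c(x') = d - 2\lambda - \sum_{j=2}^d \cos x_j$. The open set
$O = \{x' \, ; \, |c(x')| < 1\}$ is not empty, because
$\cos x_2 = \cdots = \cos x_d = 1 - 2\lambda/d$ gives $c(x') = 1 - 2\lambda/d$.
Over each $x' \in O$ there are two points $(\pm t, x') \in M_{\lambda}$ with
$0 < t < \pi$. Hence $a(x') + b(x')e^{\mp it} = 0$ for both signs, which forces
$a(x') = b(x') = 0$. Being real analytic, $a$ and $b$ vanish identically, and
$r = 0$. \qed

\medskip
By duality, any free solution agrees on a given finite set with a superposition
of plane waves.

\begin{lemma}\label{Runge}
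Suppose that $(H_0 - \lambda)\psi = 0$ on ${\bf Z}^d$, and let
$B \subset {\bf Z}^d$ be finite. Then there is
$\phi \in \mathcal F\ell^2(B)$ such that $\mathcal F^{\ast}\phi = \psi$ on $B$.
\end{lemma}

Proof. Consider the Hermitian matrix $K = \chi_B\mathcal F^{\ast}\mathcal F$ on
$\ell^2(B)$. If $Kf = 0$, then $\|\mathcal F f\|^2 = (Kf, f) = 0$. By Lemma
\ref{Division}, $f = (H_0 - \lambda)w$ with $w \in \mathcal D$, so that
$$
(\chi_B\psi, f) = (\psi, f) = \big( (H_0 - \lambda)\psi, w \big) = 0 .
$$
Therefore $\chi_B\psi \in ({\rm Ker}\, K)^{\perp} = {\rm Ran}\, K$. Write
$\chi_B\psi = Kg$ and take $\phi = \mathcal F g$. \qed

%%%%%%%%%%%%%%%%%%%% Section 3 %%%%%%%%%%%%%%%%%%%%

\section{Schr\"odinger equation and diagonal planes}

\subsection{Finitely supported functions}

\begin{lemma}\label{Thin}
If $w \in \mathcal D$ and $(H - \lambda)w$ vanishes outside one plane $\Pi(p)$,
then $w = 0$.
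\end{lemma}

Proof. Suppose $w \neq 0$. Among the points of ${\rm supp}\, w$ at which $s$ is
largest, choose a point $m$ with the largest first coordinate. Then $w$ vanishes
at $m + e_1$ and at all its neighbors other than $m$. Indeed, at $m + e_1 - e_2$
the value of $s$ is $s(m)$ and the first coordinate exceeds $m_1$, while at the
remaining points $s > s(m)$. Hence
$$
\big( (H - \lambda)w \big)(m + e_1) = -\frac{1}{4}w(m) \neq 0 .
$$
Replacing ``largest'' by ``smallest'', we find $m' \in {\rm supp}\, w$ such that
$(H - \lambda)w$ is non-zero at $m' - e_1$. Since $s(m' - e_1) < s(m + e_1)$,
these two points cannot both lie on $\Pi(p)$. \qed

\subsection{Solutions vanishing in a half space}

\begin{lemma}\label{Half}
For every $p \in {\bf Z}$, the equation $(H - \lambda)u = 0$ has a solution on
${\bf Z}^d$ such that
\begin{equation}\label{Halfdata}
u(n) = 0 \quad \text{if } \ s(n) < p, \qquad
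u(n) = (-1)^{n_1} \quad \text{if } \ s(n) = p .
\end{equation}
\end{lemma}

Proof. At the point $n$, the equation reads
\begin{equation}\label{Recursion}
\begin{split}
u(n + e_1) + u(n + e_2)
 = {} & \big( 2d + 4V(n) - 4\lambda \big)u(n) - u(n - e_1) - u(n - e_2) \\
 & - \sum_{j=3}^d \big( u(n + e_j) + u(n - e_j) \big).
\end{split}
\end{equation}
With the values (\ref{Halfdata}), both sides vanish when $s(n) < p$. Let
$q \geq p$, and suppose that $u$ has been defined on $\{s \leq q\}$. Then the
right-hand side is known for $n \in \Pi(q)$. The plane $\Pi(q+1)$ is a disjoint
union of lines $\{m + k(e_1 - e_2) \, ; \, k \in {\bf Z}\}$, and each pair of
consecutive points on such a line is $\{n + e_2, n + e_1\}$ for exactly one
$n \in \Pi(q)$. So (\ref{Recursion}) on $\Pi(q)$ merely prescribes the sums of
consecutive values of $u$ along these lines. Put $u = 0$ at one point of each
line and solve successively in both directions. Induction on $q$ gives the
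solution. \qed

%%%%%%%%%%%%%%%%%%%% Section 4 %%%%%%%%%%%%%%%%%%%%

\section{Scattering amplitude and sources}

\subsection{Scattering amplitude}
Let $R(z) = (H - z)^{-1}$. The standard stationary representation of the
S-matrix (see \cite[\S 3.4]{IsKo}) states that, if
$\lambda \in (0,d)\setminus{\bf Z}$ is not an eigenvalue of $H$, then
\begin{equation}\label{Smatrix}
\mathcal S(\lambda) = 1 - 2\pi i A, \qquad
A = \lim_{\epsilon\downarrow 0}
\mathcal F\big( V - VR(\lambda + i\epsilon)V \big)\mathcal F^{\ast} .
\end{equation}
To know $\mathcal S(\lambda)$ is thus to know the scattering amplitude $A$.

\begin{lemma}\label{LS}
(1) The operator $1 + VG$ is a bijection of $\mathcal D$. \\
\noindent
(2) The number $\lambda$ is not an eigenvalue of $H$, and
\begin{equation}\label{Amplitude}
A = \mathcal F(1 + VG)^{-1}V\mathcal F^{\ast} .
\end{equation}
\end{lemma}

Proof. (1) The operator maps $\ell^2(B)$ into itself for every finite
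$B \supset {\rm supp}\, V$, so it is enough to prove injectivity. Let
$f = -VGf$. Then $(Gf, f) = -\sum_n V(n)|(Gf)(n)|^2$ is real, and
$\mathcal F f = 0$ by (\ref{Green}). Lemma \ref{Division} gives
$f = (H_0 - \lambda)w$ with $w \in \mathcal D$, and $Gf = w$ by (\ref{Green}).
Hence $(H - \lambda)w = f + VGf = 0$. By Lemma \ref{Thin} we get $w = 0$, and so
$f = 0$.

(2) For $z = \lambda + i\epsilon$, the identity $1 + VR_0(z) = (H - z)R_0(z)$
implies
$$
R(z) = R_0(z)\big( 1 + VR_0(z) \big)^{-1}, \qquad
V - VR(z)V = \big( 1 + VR_0(z) \big)^{-1}V .
$$
On each $\ell^2(B)$ as above, the matrix $1 + VR_0(z)$ tends to the invertible
matrix $1 + VG$ as $\epsilon \downarrow 0$. By the first formula,
$(R(z)\delta_n, \delta_n)$ stays bounded for every $n$. This excludes a
normalized eigenfunction $u$ with eigenvalue $\lambda$, for which the spectral
theorem would give ${\rm Im}\,(R(z)\delta_n, \delta_n) \geq |u(n)|^2/\epsilon$.
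The second formula and (\ref{Smatrix}) now yield (\ref{Amplitude}). \qed

\subsection{A test for sources}

\begin{lemma}\label{Key}
Let $\phi \in L^2(M_{\lambda})$, $f \in \mathcal D$ and
$v = \mathcal F^{\ast}\phi - Gf$. Then
$$
A\phi = \mathcal F f \quad \Longleftrightarrow \quad
Vv - f \in (H - \lambda)\mathcal D .
$$
\end{lemma}

Proof. Inserting $V\mathcal F^{\ast}\phi = (Vv - f) + (1 + VG)f$ into
(\ref{Amplitude}), we get
$$
A\phi - \mathcal F f = \mathcal F(1 + VG)^{-1}(Vv - f).
$$
By Lemma \ref{Division}, this is zero if and only if
$Vv - f \in (1 + VG)(H_0 - \lambda)\mathcal D$. By (\ref{Green}),
$(1 + VG)(H_0 - \lambda) = H - \lambda$ on $\mathcal D$. \qed

%%%%%%%%%%%%%%%%%%%% Section 5 %%%%%%%%%%%%%%%%%%%%

\section{Reconstruction from the S-matrix}

\subsection{The linear system for one plane}
Let $B$ be a finite set containing ${\rm supp}\, V$, and let $p \in {\bf Z}$.
We seek $\phi \in \mathcal F\ell^2(B)$ and $f \in \ell^2(B)$ such that, with
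$v = \mathcal F^{\ast}\phi - Gf$,
\begin{equation}\label{System}
\left\{
\begin{array}{ll}
A\phi = \mathcal F f, & \\[2pt]
v(n) = f(n) = 0 & \quad (n \in B, \ s(n) < p), \\[2pt]
v(n) = (-1)^{n_1} & \quad (n \in B, \ s(n) = p), \\[2pt]
f(n) = V(n)v(n) & \quad (n \in B, \ s(n) > p).
\end{array}
\right.
\end{equation}
By (\ref{Amplitude}), both sides of the first equation belong to the finite
dimensional space $\mathcal F\ell^2(B)$. So (\ref{System}) is a finite linear
system. Apart from the free operators $\mathcal F$ and $G$, its coefficients
involve only $A$ and the values of $V$ on $\{s > p\}$.

\begin{theorem}\label{Layer}
The system (\ref{System}) has a solution, and every solution satisfies
\begin{equation}\label{Formula}
V(n) = (-1)^{n_1}f(n), \qquad n \in B \cap \Pi(p).
\end{equation}
\end{theorem}

Proof. Take $u$ from Lemma \ref{Half}, and put $f = Vu \in \ell^2(B)$. Then
$(H_0 - \lambda)(u + Gf) = -Vu + f = 0$. By Lemma \ref{Runge}, there is
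$\phi \in \mathcal F\ell^2(B)$ with $\mathcal F^{\ast}\phi = u + Gf$ on $B$,
that is, $v = u$ on $B$. This gives the last three lines of (\ref{System}). It
also gives $Vv - f = 0$ on ${\bf Z}^d$, so the first line holds by Lemma
\ref{Key}.

Now let $(\phi, f)$ be any solution. By Lemma \ref{Key},
$Vv - f = (H - \lambda)w$ for some $w \in \mathcal D$. The function $Vv - f$
vanishes outside $B$, and by the second and fourth lines of (\ref{System}) it
vanishes on $B \setminus \Pi(p)$. Lemma \ref{Thin} shows that $w = 0$. Hence
$f = Vv$, and the third line gives (\ref{Formula}). \qed

\medskip
This is already enough for the uniqueness, and for the reconstruction when some
$B$ is given in advance. The next lemma finds $B$ from the data.

\subsection{Size of the support}
For an integer $N \geq 0$, put
$D_N = \{n \in {\bf Z}^d \, ; \, |n_1| + \cdots + |n_d| \leq N\}$, and let $P_N$
be the orthogonal projection of $L^2(M_{\lambda})$ onto
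$\mathcal F\ell^2(D_N)$. Thus $P_N\phi = 0$ means that
$\mathcal F^{\ast}\phi = 0$ on $D_N$.

\begin{lemma}\label{Support}
The equality $A = AP_N$ holds for all large $N$. Whenever it holds,
${\rm supp}\, V \subset [-N,N]^d$.
\end{lemma}

Proof. If ${\rm supp}\, V \subset D_N$, then
$V\mathcal F^{\ast}(1 - P_N) = 0$, and $A = AP_N$ by (\ref{Amplitude}).

Assume that $A = AP_N$ and $V \neq 0$. Let $p$ be the maximum of $s$ on
${\rm supp}\, V$, and suppose $p > N$. Put $B = D_N \cup {\rm supp}\, V$. Lemma
\ref{Half} for the zero potential and Lemma \ref{Runge} provide
$\phi \in \mathcal F\ell^2(B)$ such that $\mathcal F^{\ast}\phi$ takes the values
(\ref{Halfdata}) on $B \cap \{s \leq p\}$. In particular
$\mathcal F^{\ast}\phi = 0$ on $D_N$, whence $A\phi = AP_N\phi = 0$. Therefore
$(\phi, 0)$ solves (\ref{System}), and (\ref{Formula}) gives $V = 0$ on
$\Pi(p)$. This contradicts the choice of $p$.

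So $n_1 + n_2 \leq N$ on ${\rm supp}\, V$. Permutations and sign changes of the
coordinates preserve $H_0$, $M_{\lambda}$, $d\mu$ and $D_N$, hence also the
condition $A = AP_N$. It follows that $|n_i| + |n_j| \leq N$ on
${\rm supp}\, V$ for all $i \neq j$. \qed

\subsection{Reconstruction procedure}
Let $\mathcal S(\lambda)$ be given.

\medskip
\noindent
{\bf 1st step.} Form $A = (1 - \mathcal S(\lambda))/(2\pi i)$, take the least
$N \geq 0$ with $A = AP_N$, and put $B = [-N,N]^d \cap {\bf Z}^d$. By Lemma
\ref{Support}, this $N$ exists and $V$ vanishes outside $B$. In particular,
$V = 0$ on $\{s > 2N\}$.

\medskip
\noindent
{\bf 2nd step.} For $p = 2N, 2N-1, \cdots, -2N$ in this order, $V$ is already
known on $\{s > p\}$, so the system (\ref{System}) can be written down. By
Theorem \ref{Layer} it is solvable, and (\ref{Formula}), applied to any one of
its solutions, gives $V$ on $B \cap \Pi(p)$.

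\medskip
After these $4N+1$ systems, $V$ is known everywhere. The only input was
$\mathcal S(\lambda)$, so two potentials satisfying (A) with the same
$\mathcal S(\lambda)$ coincide. This proves Theorem \ref{Main}. \qed

\end{document}
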